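\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,geometry,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Congested aggregation via repulsive-attractive interaction]{Congested aggregation via repulsive-attractive interaction: global convergence to the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long time behavior of a density that is driven by a radial interaction kernel and may not exceed height one. We prove an exact formula for the time derivative of its second moment, valid in every dimension and for forces of either sign. The formula is monotone in the force, so the second moment is a Lyapunov functional for every attractive kernel. Our main result concerns kernels that are repulsive at short range. If the repulsive force is integrable and the attraction is at least logarithmic at infinity, then for large mass the second moment still decreases, and balls are the only stationary states. For power laws, every solution then converges to a ball, exponentially fast if the attraction is at least quadratic. This covers the whole range of exponents in which Frank and Lieb identified balls as the global minimizers. The initial density need not be symmetric, regular, or close to a ball.
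\end{abstract}

\tableofcontents

\section{Introduction}

A basic model for a swarm combines pairwise forces with an upper bound on the density of individuals. In dimension $d\ge2$, it leads to the \emph{congested aggregation equation}
\begin{equation}\tag*{(P)}\label{P}
\rho_t=\nabla\cdot(\rho\,\nabla W*\rho)+\Delta p,\qquad 0\le\rho\le1,\quad p\ge0,\quad p(1-\rho)=0 .
\end{equation}
Here $W(x)=W(|x|)$ is the interaction kernel, which attracts at distance $r$ if $W'(r)>0$ and repels if $W'(r)<0$. The pressure $p$ enforces the constraint, as in the crowd motion model of Maury, Roudneff-Chupin, and Santambrogio \cite{MRS}. Equation \ref{P} is the Wasserstein gradient flow of the energy $\frac12\int(W*\rho)\rho$ on the set
\[
\K_M=\Big\{\rho:\ 0\le\rho\le1,\ \int\rho=M,\ M_2[\rho]:=\int|x|^2\rho<\infty\Big\}.
\]
Throughout, $R$ is the radius of a ball of volume $M$. The standard examples are the power laws
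\begin{equation}\label{power}
W(x)=\frac{|x|^q}{q}-\frac{|x|^\ell}{\ell},\qquad \ell<q,\qquad\text{where }\ \frac{|x|^0}{0}:=\log|x| .
\end{equation}

Craig, Kim, and Yao \cite{CKY} introduced this flow for the attractive Newtonian kernel. They proved that planar patches converge to a disk, by showing with an inequality of Talenti \cite{Talenti} that the second moment decreases. Their computation depends on the form of the logarithmic kernel, and they left open both higher dimensions and other kernels. Craig and Topaloglu \cite{CT} later constructed the flow, together with its pressure, for a class of kernels that includes \eqref{power} with $2-d\le\ell<q\le2$.

For repulsive-attractive kernels, much more is known about minimizers than about dynamics. Burchard, Choksi, and Topaloglu \cite{BCT} posed the minimization problem and showed that balls minimize for large mass when $q=2$. The convexity theorem of Lopes \cite{Lopes} extends this to $2\le q\le4$. Frank and Lieb found liquid and solid phases \cite{FL1}, and then proved \emph{spherical flocking} \cite{FL2}: if $1-d<\ell<0<q$ and the mass is large, balls are the only minimizers. They also showed that balls are never critical points if $-d<\ell\le1-d$, and remarked that their method applies to more general kernels.

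These theorems do not say whether a swarm ever reaches the ball. A stationary state of \ref{P} need not be a minimizer, and the proof in \cite{FL2} uses minimality to locate the boundary of the swarm. The symmetrization method of Carrillo, Hittmeir, Volzone, and Yao \cite{CHVY} does apply to general stationary states, but it requires $W'>0$. We therefore ask:
\begin{enumerate}
\item[1.] What replaces the planar second moment computation for a general kernel?
\item[2.] For large mass, are there stationary states other than balls?
\item[3.] Does every solution converge to a ball?
\end{enumerate}

We always assume
\begin{enumerate}[label=(W\arabic*)]
\item $W\in C^1(0,\infty)$ and $\int_0^1|W'(r)|\,r^{d-1}dr<\infty$.\label{W1}
\end{enumerate}
Given $\rho\in\K_M$, let $u$ be the torsion function of the saturated set $\{\rho=1\}$, normalized so that $-\Delta u=2d$ in that set and $u=0$ outside it (see Section \ref{prelim}). Put
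\[
\zeta(x)=x+\tfrac12\nabla u(x).
\]
If $\rho$ is the characteristic function of a ball, then $\zeta$ equals the center throughout the ball. For a function $F$ on $(0,\infty)$, which we call a \emph{force}, define the \emph{dissipation}
\begin{equation}\label{defD}
\D_F[\rho]=\iint\Big(\frac1\pi\int_0^\pi\frac{F(r_\alpha)}{r_\alpha}\,d\alpha\Big)\,|\zeta(x)-\zeta(y)|^2\,\rho(x)\rho(y)\,dx\,dy,
\end{equation}
where
\[
r_\alpha^2=|x-y|^2+\big|\sqrt{u(x)}-e^{i\alpha}\sqrt{u(y)}\big|^2 .
\]
Our first result answers the first question. Weak solutions are specified in Definition \ref{defweak}.

\begin{theorem}[Evolution of the second moment]\label{thm1}
Assume \ref{W1}. Along any weak solution of \ref{P}, the center of mass is constant, the second moment is locally absolutely continuous, and
\[
\frac{d}{dt}M_2[\rho(t)]=-\D_{W'}[\rho(t)]\qquad\text{for a.e. }t>0 .
\]
In particular, the second moment is nonincreasing whenever $W'\ge0$.
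\end{theorem}

Next, we allow repulsion, subject to two conditions:
\begin{enumerate}[label=(W\arabic*),start=2]
\item $W'\ge-k$ on $(0,1)$ for a nonincreasing $k\ge0$ with $\int_0^1k(r)\,r^{d-1}dr<\infty$;\label{W2}
\item $\liminf_{r\to\infty}rW'(r)>0$.\label{W3}
\end{enumerate}
Let $A(\rho)=\inf_{x_0}\|\rho-\chi_{B_R(x_0)}\|_{L^1}$ be the asymmetry of $\rho$. Let $B_0$ be the ball with the same mass and center of mass as the initial density. The following is our main result.

\begin{theorem}[Long time behavior for repulsive-attractive kernels]\label{thm2}
Assume \ref{W1}--\ref{W3}. There are $M_0,c>0$, depending only on $d$ and $W$, such that every weak solution of \ref{P} with mass $M\ge M_0$ has the following properties.
\begin{itemize}
\item[(a)] $\frac{d}{dt}M_2[\rho(t)]\le-c\,A(\rho(t))^2$ for a.e. $t$. In particular, every stationary state is the characteristic function of a ball.
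\item[(b)] If $\limsup_{r\to\infty}W'(r)/r<\infty$, then $\rho(t)\to\chi_{B_0}$ in $L^1(\Rd)$ as $t\to\infty$.
\item[(c)] If $\liminf_{r\to\infty}W'(r)/r>0$, then
\[
\|\rho(t)-\chi_{B_0}\|_{L^1}^2\le C_d\,R^{d-2}\,e^{-cMt}\big(M_2[\rho(0)]-M_2[\chi_{B_0}]\big)\qquad\text{for all }t\ge0 .
\]
\end{itemize}
\end{theorem}

\begin{remark}
The power law \eqref{power} satisfies \ref{W1}--\ref{W3} whenever $1-d<\ell<q$ and $q\ge0$. Part (b) applies if $q\le2$, and part (c) if $q\ge2$. By the result of Frank and Lieb recalled above, the restriction $\ell>1-d$ is sharp. Part (a) extends their theorem from minimizers to all compactly supported critical points; see Remark \ref{critical}.
\end{remark}

If there is no repulsion, the same proof needs neither large mass nor \ref{W3}. This includes the Newtonian kernel in every dimension.

\begin{corollary}\label{cor}
Assume \ref{W1}, $W'>0$, and $\limsup_{r\to\infty}W'(r)/r<\infty$. Then every weak solution of \ref{P}, of any mass, converges to $\chi_{B_0}$ in $L^1(\Rd)$.
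\end{corollary}

Let us describe the two steps of the proof. The field $\zeta$ is divergence free in the saturated set, so it removes the pressure from the derivative of $M_2$. This use of the torsion function goes back to \cite{CKY}. The same field appears in the work of G\'omez-Serrano, Park, Shi, and Yao on vortex patches \cite{GPSY}. What remains is the integral of $\nabla W(x-y)\cdot(\zeta(x)-\zeta(y))$, whose integrand has no sign. We turn it into an integral of squares by testing $\nabla\cdot\zeta=0$ against functions of $u(x)$, $u(y)$, and $|x-y|$. The choice that works is built from the Riemann function of the telegraph equation. For Newtonian patches, the sign of the integral is equivalent to an inequality proved recently by Wang and Zhang \cite{WZ}, using cancellations specific to that kernel; see Remark \ref{SV}.

The second step compares the dissipations of two different forces. As in \cite{FL2}, we must show that the loss from repulsion is quadratic in the distance to a ball, like the gain from attraction. For the energy, this can fail unless the boundary is known to be close to a sphere, and no such information is available along the flow. For the dissipation, we prove a comparison that holds for \emph{all} densities (Proposition \ref{compare}). It requires no free boundary regularity, and it does not use Christ's stability theorem \cite{Christ}, on which \cite{FL2} relies.

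The paper is organized as follows. Section \ref{sec2} proves Theorem \ref{thm1}, and Section \ref{sec3} proves the comparison inequality. Section \ref{sec4} deduces Theorem \ref{thm2} and Corollary \ref{cor}. The appendix constructs weak solutions when the force grows at most linearly. For faster growth, our results apply to any weak solution, but we do not prove existence.

Several problems remain open here. Our threshold $M_0$ is computable but is not claimed to be optimal, and we obtain no rate for subquadratic attraction. Condition \ref{W3} excludes repulsive-attractive kernels that are bounded at infinity, such as Morse potentials. Finally, our formula depends on the density being constant where the pressure acts. It does not settle the analogous question, also raised in \cite{CKY}, for the Keller-Segel equation with degenerate diffusion.

\section{Evolution of the second moment}\label{sec2}

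\subsection{Preliminary results}\label{prelim}

We write $d\rho=\rho\,dx$, and $B_r$ for the ball of radius $r$ about the origin. Constants $C$ depend only on $d$ unless we say otherwise. In double integrals we abbreviate
\[
z=x-y,\qquad S=\zeta(x)-\zeta(y),\qquad d\rho\,d\rho=\rho(x)\rho(y)\,dx\,dy .
\]

\begin{definition}[weak solution]\label{defweak}
A curve $\rho:[0,\infty)\to\K_M$, weakly continuous in $L^2(\Rd)$, is a \emph{weak solution} of \ref{P} if the following hold for every $T>0$:
\begin{enumerate}[label=(\roman*)]
\item $\sup_{t\le T}M_2[\rho(t)]<\infty$ and $\int_0^T\!\!\int(|\nabla W|*\rho)^2\,d\rho\,dt<\infty$;
\item there is $p\in L^2(0,T;H^1(\Rd))$ with $p\ge0$ and $p(1-\rho)=0$, such that, in the sense of distributions,
\[
\rho_t+\nabla\cdot j=0,\qquad j:=-\nabla p-\rho\,\nabla W*\rho .
\]
\end{enumerate}
A \emph{stationary state} is a weak solution that does not depend on time.
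\end{definition}

If $|W'(r)|\le Cr$ for $r\ge1$, the second condition in (i) follows from the first.

For $\rho\in\K_M$, consider the closed subspace
\[
H_\rho=\{\varphi\in H^1(\Rd):\ \varphi(1-\rho)=0\text{ a.e.}\}.
\]
If $\varphi\in H_\rho$, then $\varphi$ and $\nabla\varphi$ vanish a.e. outside $\{\rho=1\}$, a set of measure at most $M$. Hence $\varphi\in W^{1,1}(\Rd)$, and $\|\varphi\|_{L^2}\le CR\|\nabla\varphi\|_{L^2}$ by the Faber-Krahn inequality. The \emph{torsion function} of $\rho$ is the unique $u\in H_\rho$ with
\begin{equation}\label{torsion}
\int\nabla u\cdot\nabla\varphi=2d\int\varphi\qquad\text{for all }\varphi\in H_\rho .
\end{equation}
Testing with the negative part of $u$ shows that $u\ge0$. The next lemma contains the classical inequalities of Saint-Venant and Talenti, which we prove in this setting for completeness.

\begin{lemma}\label{basic}
Let $\rho\in\K_M$ and $\varphi\in H_\rho$.
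\begin{enumerate}[label=(\roman*)]
\item $\int(\zeta-\xi)\cdot\nabla\varphi\,dx=0$ for every $\xi\in\Rd$. Moreover, $\int\zeta\,d\rho=\int x\,d\rho$.
\item $d\int\varphi-\frac14\int|\nabla\varphi|^2\le M_2[\chi_{B_R}]$.
\item $u\le R^2$, $\ \int|\nabla u|^2\le4M_2[\chi_{B_R}]$, and $\ M_2[\rho]-M_2[\chi_{B_R}]\le\int|\zeta|^2d\rho\le M_2[\rho]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\int\nabla\varphi=0$. Since $M_2[\rho]<\infty$, we also have $\int x\cdot\nabla\varphi=-d\int\varphi$. Together with \eqref{torsion}, this gives (i).

The symmetric decreasing rearrangement $\varphi^*$ of $|\varphi|$ lies in $H^1_0(B_R)$. By the P\'olya-Szeg\H{o} inequality \cite{LL}, the left side of (ii) is at most
\[
d\int\varphi^*-\frac14\int|\nabla\varphi^*|^2=\int_{B_R}|x|^2-\int_{B_R}\big|x+\tfrac12\nabla\varphi^*\big|^2\le M_2[\chi_{B_R}].
\]

By \eqref{torsion}, $\int|\nabla u|^2=2d\int u$ and $\int|\zeta|^2d\rho=M_2[\rho]-\frac14\int|\nabla u|^2$. So (ii) with $\varphi=u$ gives the last two claims in (iii). To bound $u$, define $R_t$ and $Q_t$ by
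\[
|\{u>t\}|=|B_1|R_t^d,\qquad\int(u-t)_+=\tfrac{2}{d+2}|B_1|Q_t^{d+2}.
\]
Taking $\varphi=(u-t)_+$ in \eqref{torsion} and repeating the proof of (ii) with $B_{R_t}$ in place of $B_R$ gives $Q_t\le R_t$. Differentiating the definition of $Q_t$ then gives $\frac{d}{dt}Q_t^2=-(R_t/Q_t)^d\le-1$ a.e., as long as $Q_t>0$. Since $Q_0\le R$, we get $u\le R^2$.
\end{proof}

We also need the following orthogonality, which is standard in the theory of congested motion (c.f. \cite{MRS,DM}).

\begin{lemma}\label{orth}
Let $\rho$ be a weak solution. For a.e. $t_0$, we have $\int\nabla\varphi\cdot j(t_0)=0$ for all nonnegative $\varphi\in H_{\rho(t_0)}$.
\end{lemma}

\begin{proof}
Let $t_0>0$ be a Lebesgue point of $t\mapsto j(t)\in L^2(\Rd)$. The function $t\mapsto\int\varphi\rho(t)$ is differentiable at $t_0$, with derivative $\int\nabla\varphi\cdot j(t_0)$. It has a maximum there, because $\int\varphi\rho(t)\le\int\varphi=\int\varphi\rho(t_0)$.
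\end{proof}

\subsection{The dissipation identity}

Let $g\in C^1([0,\infty))$, with $g$ and $g'$ decaying exponentially. For $a,b,s\ge0$, define
\begin{equation}\label{KG}
K(a,b,s)=\frac1\pi\int_0^\pi g\big(s+|\sqrt a-e^{i\alpha}\sqrt b|^2\big)\,d\alpha,\qquad G(a,b,s)=\int_0^bK(a,b',s)\,db' .
\end{equation}
The function $K$ is symmetric in $a$ and $b$. The function $G$ is $C^1$ in $(b,s)$ and vanishes when $b=0$. So, for fixed $x$, the function $y\mapsto G(u(x),u(y),|x-y|^2)$ belongs to $H_\rho$. Lemma \ref{basic}(i) gives
\begin{equation}\label{test}
\int(\zeta(y)-\xi)\cdot\big(K\,\nabla u(y)-2G_s\,z\big)\,d\rho(y)=0\qquad\text{for all }\xi\in\Rd,
\end{equation}
where $K$ and $G_s=\partial_sG$ are evaluated at $(u(x),u(y),|z|^2)$. We may integrate against $d\rho$ because the integrand vanishes a.e. on $\{\rho<1\}$.

\begin{proposition}\label{identity}
Let $\rho\in\K_M$, and let $F$ be a Borel function with $\iint|F(|z|)|\,|S|\,d\rho\,d\rho<\infty$. Then $\D_{|F|}[\rho]<\infty$, and
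\[
\iint F(|z|)\,\frac{z}{|z|}\cdot S\,d\rho\,d\rho=\D_F[\rho].
\]
\end{proposition}

\begin{proof}
First take $g(s)=e^{-\lambda s}$ with $\lambda>0$. Then $G_s=-\lambda G$, and
\[
K=e^{-\lambda(s+a+b)}f,\qquad f=\frac1\pi\int_0^\pi e^{2\lambda\sqrt{ab}\cos\alpha}\,d\alpha=\sum_{n\ge0}\frac{(\lambda^2ab)^n}{(n!)^2}.
\]
The series satisfies $f_{ab}=\lambda^2f$, and therefore $K_{ab}+\lambda K_a+\lambda K_b=0$. Let $\tilde G(a,b,s)=G(b,a,s)$. The function $K+\lambda G+\lambda\tilde G$ has zero mixed derivative in $(a,b)$, and it equals $e^{-\lambda s}$ when $a=0$ or $b=0$. Hence
\begin{equation}\label{riemann}
K+\lambda G+\lambda\tilde G=e^{-\lambda s}.
\end{equation}

Take $\xi=\zeta(x)$ in \eqref{test} and integrate against $d\rho(x)$. This gives the first identity below, and exchanging $x$ with $y$ gives the second:
\[
\iint S\cdot\big(K\nabla u(y)+2\lambda Gz\big)\,d\rho\,d\rho=0,\qquad
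\iint S\cdot\big(-K\nabla u(x)+2\lambda\tilde Gz\big)\,d\rho\,d\rho=0 .
\]
The integrals converge absolutely, since $\zeta,\nabla u\in L^2(\rho)$, while $K$ and $|z|G$ are bounded. Add the two identities, and use $\nabla u(x)-\nabla u(y)=2(S-z)$ and \eqref{riemann}. We obtain
\begin{equation}\label{laplace}
\iint K\,|S|^2\,d\rho\,d\rho=\iint e^{-\lambda|z|^2}\,z\cdot S\,d\rho\,d\rho .
\end{equation}

Let $\mu_1$ be the push-forward of the finite positive measure $\frac1\pi|S|^2\,d\alpha\,d\rho\,d\rho$ under $r_\alpha^2$. Let $\mu_2$ be the push-forward of the finite signed measure $z\cdot S\,d\rho\,d\rho$ under $|z|^2$. Neither has an atom at the origin. By \eqref{laplace} they have the same Laplace transform, so $\mu_1=\mu_2$. Integrating $|F(\sqrt s)|/\sqrt s$ and then $F(\sqrt s)/\sqrt s$ against this measure proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
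By Definition \ref{defweak} and the Cauchy-Schwarz inequality, $(1+|x|)j$ is integrable on $\Rd\times(0,T)$. So $x$ and $|x|^2$ may be used as test functions, after a cutoff. As $\nabla W$ is odd, $\int j=0$, and the center of mass is constant.

For a.e. $t$, Lemma \ref{orth} gives $\int\nabla u\cdot j=0$. Since $p\in H_\rho$, Lemma \ref{basic}(i) gives $\int\zeta\cdot\nabla p=0$. Therefore
\[
\frac{d}{dt}M_2[\rho]=2\int x\cdot j=2\int\zeta\cdot j=-2\int\zeta\cdot(\nabla W*\rho)\,d\rho=-\iint\nabla W(z)\cdot S\,d\rho\,d\rho .
\]
Also, $\iint|\nabla W(z)||S|\,d\rho\,d\rho\le2\|\zeta\|_{L^2(\rho)}\,\big\||\nabla W|*\rho\big\|_{L^2(\rho)}<\infty$ for a.e. $t$. Proposition \ref{identity} with $F=W'$ completes the proof.
\end{proof}

\begin{remark}\label{SV}
Let $\rho=\chi_\Omega$, let $W$ be the Newtonian kernel, and let $T(\Omega)=\frac1{2d}\int u$ be the torsional rigidity. Proposition \ref{identity} becomes
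\[
\frac{1}{d|B_1|}\iint_{\Omega\times\Omega}\frac{dx\,dy}{|x-y|^{d-2}}-2d\,T(\Omega)=\D_{W'}[\chi_\Omega]\ge0 .
\]
For $d=2$, this is the Saint-Venant inequality used in \cite{CKY}, with an exact remainder. For $d\ge3$, the inequality is contained in \cite{WZ}.
\end{remark}

\section{Comparison of repulsive and attractive dissipation}\label{sec3}

By \eqref{defD}, $\D_F$ is linear in $F$, and $F\le\tilde F$ implies $\D_F\le\D_{\tilde F}$. It therefore suffices to compare a repulsive force with one reference force,
\[
F_R(r)=\frac{r}{R^2+r^2}.
\]
The goal of this section is the following inequality.

\begin{proposition}\label{compare}
Let $\rho\in\K_M$. Let $k\ge0$ be nonincreasing and vanish on $(R,\infty)$, and put $\|k\|=\int_0^\infty k(r)\,r^{d-1}dr$. Then, with $C_*$ depending only on $d$,
\[
\D_k[\rho]\le C_*R^{1-d}\,\|k\|\,\D_{F_R}[\rho]\qquad\text{and}\qquad A(\rho)^2\le C_*\,\D_{F_R}[\rho].
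\]
\end{proposition}

In Sections \ref{sec31} and \ref{sec32} we take $R=1$. We measure the distance of $\rho$ from $\chi_{B_1}$ by
\[
Y=\int\frac{|\zeta|^2}{1+|x|^2}\,d\rho .
\]

\subsection{Estimates on the torsion function}\label{sec31}

Let $L=\sqrt{4d+2}$, and define the \emph{degenerate set}
\[
N=\big\{u\le\tfrac1{12}\ \text{ and }\ |\nabla u|\le\tfrac12\big\}.
\]
This set contains the unsaturated region, up to a null set. It is essential below that its mass is of order $Y$, and not only of order $\sqrt Y$.

\begin{lemma}\label{stab}
For $\rho\in\K_{|B_1|}$, we have
\[
\mathrm{(a)}\ \int_{B_L^c}\big(\rho+|\nabla u|^2\big)\le CY,\qquad
\mathrm{(b)}\ \|\rho-\chi_{B_1}\|_{L^1}^2\le CY,\qquad
\mathrm{(c)}\ \int_N\rho\le CY .
\]
\end{lemma}

\begin{proof}
(a) Let $\beta=\frac12(L^2-|x|^2)_+$, $\varphi=(u-\beta)_+\in H_\rho$, and $E=\{\varphi>0\}$. Since $u\le1$, we have $\varphi\le1$, and $|x|^2>4d$ on $E$. Almost everywhere on $E$,
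\[
\nabla\varphi=\nabla u+x\chi_{B_L}=2\zeta-2x+x\chi_{B_L}.
\]
Integrating by parts,
\[
-\frac14|E|\le-(d-2)\int\frac{\varphi}{|x|^2}=\int\frac{x\cdot\nabla\varphi}{|x|^2}\le2\int_E\frac{|\zeta|}{|x|}-|E| .
\]
As $\rho=1$ on $E$, the Cauchy-Schwarz inequality gives $|E|\le CY$. Using $\varphi$ in \eqref{torsion} gives $\int_E|\nabla u|^2\le2d|E|+L\int_E|\nabla u|$, and so $\int_E|\nabla u|^2\le CY$. On $B_L^c\setminus E$ we have $u=0$, hence $\nabla u=0$ and $\zeta=x$ a.e. The mass of that set is therefore at most $2Y$.

(b) The function $\tilde u=\min\{u,\beta\}\in H_\rho$ vanishes outside $B_L$. In $B_L$, the field $x+\frac12\nabla\tilde u$ equals $\zeta$ off $E$ and $x/2$ on $E$. Thus
\begin{equation}\label{trunc}
\int_{B_L}\big|x+\tfrac12\nabla\tilde u\big|^2d\rho\le CY .
\end{equation}
Expanding the square and applying Lemma \ref{basic}(ii), we find $\int_{B_L}|x|^2d\rho-M_2[\chi_{B_1}]\le CY$. Since $\rho$ and $\chi_{B_1}$ have equal mass, this and (a) give
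\[
I:=\int\big(\min\{|x|^2,L^2\}-1\big)(\rho-\chi_{B_1})\le CY .
\]
The two factors in the integrand have the same sign. For $0<t\le1$, the set $\{||x|^2-1|<t\}$ has measure at most $Ct$, so $\|\rho-\chi_{B_1}\|_{L^1}\le Ct+I/t$. Optimizing in $t$, and using the trivial bound when $I>1$, yields
\begin{equation}\label{bathtub}
\|\rho-\chi_{B_1}\|_{L^1}^2\le CI .
\end{equation}

(c) We may assume that $Y$ is smaller than a dimensional constant, since otherwise the claim is trivial. If $x\in N$ and $|x|\ge\frac12$, then $|\zeta(x)|\ge|x|/2$. So $N\setminus B_{1/2}$ has mass at most $20Y$.

In $B_{1/2}$, consider $f=u+|x|^2$, which satisfies $\nabla f=2\zeta$. On $N\cap B_{1/2}$ we have $f\le\frac13$. Let $u_1=(1-|x|^2)_+$. In $B_L$,
\[
\nabla(\tilde u-u_1)=2\rho\,\big(x+\tfrac12\nabla\tilde u\big)-2x(\rho-\chi_{B_1}).
\]
By \eqref{trunc}, (b), and the Poincar\'e inequality, $\|\tilde u-u_1\|_{L^1}\le C\sqrt Y$. Since $f-1=\tilde u-u_1$ in $B_{1/2}$ and $Y$ is small, we have $f\ge\frac12$ on at least half of $B_{1/2}$. Hence
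\[
\Theta=\big(\tfrac12-\max\{f,\tfrac13\}\big)_+
\]
vanishes on at least half of $B_{1/2}$. Its gradient vanishes a.e. outside $\{\frac13<f<\frac12\}$. In that part of $B_{1/2}$ we have $u>0$, and so $\rho=1$. The Poincar\'e inequality now gives
\[
\frac1{36}\,|N\cap B_{1/2}|\le\int_{B_{1/2}}\Theta^2\le C\int_{B_{1/2}}|\zeta|^2d\rho\le CY.\qedhere
\]
\end{proof}

\subsection{Forces acting at a single scale}\label{sec32}

Fix $\psi\in C_c^\infty((0,4))$ with $0\le\psi\le1$ and $\psi=1$ on $[\frac14,1]$. For $0<\delta\le1$, let
\[
g(s)=\delta^{-1}\psi(s/\delta^2),\qquad F^\delta(r)=r\,g(r^2).
\]
Then $F^\delta\ge0$, and $F^\delta\ge\frac12$ on $[\delta/2,\delta]$.

\begin{lemma}\label{single}
For $\rho\in\K_{|B_1|}$ and $0<\delta\le1$, we have $\D_{F^\delta}[\rho]\le C\delta^d\,Y$.
\end{lemma}

\begin{proof}
1. Let $K$ and $G$ be as in \eqref{KG}, so that $\D_{F^\delta}=\iint K|S|^2d\rho\,d\rho$. Both $K$ and $G_s$ vanish when $|z|\ge2\delta$. We claim that
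\begin{equation}\label{Kbounds}
0\le K\le\frac1\delta,\qquad K\le\frac{C}{\sqrt b},\qquad |G_s|\le\frac C\delta .
\end{equation}
The first bound is clear. The second holds because $|\sqrt a-e^{i\alpha}\sqrt b|\ge\sqrt b\sin\alpha$, so only a set of angles of measure $C\delta/\sqrt b$ contributes. For the third, regard $(\sqrt{b'},\alpha)$ as polar coordinates in the plane:
\[
|G_s|\le\frac1\pi\int_{\R^2}|g'(s+|w|^2)|\,dw\le\int_0^\infty|g'|\le\frac C\delta .
\]

2. Next we prove a Caccioppoli-type inequality. Take $\xi=x$ in \eqref{test}. Since $\zeta(y)-x=\frac12\nabla u(y)-z$, it follows from \eqref{Kbounds} that
\[
\frac12\int K|\nabla u(y)|^2dy=\int\Big((K+G_s)\,z\cdot\nabla u(y)-2G_s|z|^2\Big)dy\le C\int_{B_{2\delta}(x)}\big(|\nabla u|+\delta\big).
\]
Define
\[
h=|\nabla u|\,\chi_{\{|\nabla u|>4L\}},\qquad h_\delta(x)=\delta^{-d}\int_{B_{2\delta}(x)}h,\qquad
\omega=\delta^2+|\nabla u|^2+\chi_{N^c}.
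\]
At a point $y\notin N$, either $|\nabla u(y)|>\frac12$, or $u(y)>\frac1{12}$ and hence $K\le C$. Also $\delta^2K\le1$. The Caccioppoli inequality therefore gives
\begin{equation}\label{cacc}
\int K\,\omega(y)\,dy\le C\delta^d\big(1+h_\delta(x)\big).
\end{equation}
Where $h>0$ in $B_L$, we have $|\zeta|\ge|\nabla u|/4$. Together with Lemma \ref{stab}(a), this shows that $\int h\le CY$. Consequently $\int h_\delta\le CY$ and $\int h_{2\delta}\le CY$.

3. Define an exceptional set and a regular set by
\[
X=N\cup B_L^c\cup\{h_{2\delta}>2^{-d}\},\qquad V=B_{L+2}\cap\{h_\delta\le1\}.
\]
By Lemma \ref{stab} and Chebyshev's inequality, $\int_X\rho\le CY$. We claim that, whenever $|z|<2\delta$,
\begin{equation}\label{pointwise}
|S|^2\le C\big(m(x)\,\omega(y)+m(y)\,\omega(x)\big),\qquad\text{where }\ m=\chi_X+|\zeta|^2\chi_V .
\end{equation}
If $x,y\in X$, this follows from $|S|\le2\delta+\frac12|\nabla u(x)|+\frac12|\nabla u(y)|$.

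Otherwise we may assume by symmetry that $y\notin X$. Then $\omega(y)\ge1$. Both $x$ and $y$ lie in $V$, because $h_\delta\le2^dh_{2\delta}(y)\le1$ in $B_{2\delta}(y)$. We use $|S|^2\le2|\zeta(x)|^2+2|\zeta(y)|^2$, and note that $|\zeta(x)|^2\le m(x)\omega(y)$. For the other term, there are two cases:
\begin{itemize}
\item if $x\notin N$, then $\omega(x)\ge1$, so $|\zeta(y)|^2\le m(y)\omega(x)$;
\item if $x\in N$, then $m(x)\ge1$, so $|\zeta(y)|^2\le2L^2+|\nabla u(y)|^2\le Cm(x)\omega(y)$.
\end{itemize}
This proves \eqref{pointwise}.

4. By \eqref{pointwise}, the symmetry of $K$, and \eqref{cacc},
\[
\D_{F^\delta}\le C\delta^d\int m\,(1+h_\delta)\,d\rho\le C\delta^d\Big(\int_X\rho+\int h_\delta+2\int_{B_{L+2}}|\zeta|^2d\rho\Big)\le C\delta^d\,Y.\qedhere
\]
\end{proof}

\subsection{The comparison inequality}

\begin{proof}[Proof of Proposition \ref{compare}]
Let $\tilde\rho(x)=\rho(Rx)$. Its torsion function is $R^{-2}u(Rx)$. It follows that
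\[
\D_F[\rho]=R^{2d+1}\D_{F(R\,\cdot)}[\tilde\rho],\qquad A(\rho)=R^dA(\tilde\rho).
\]
Moreover $F_R(R\,\cdot)=R^{-1}F_1$ and $\|k(R\,\cdot)\|=R^{-d}\|k\|$. Hence it suffices to treat $R=1$.

We first choose the origin. Since $u\le1$, we have $r_\alpha^2\le|z|^2+4$, and so
\[
\D_{F_1}\ge\iint\frac{|S|^2}{5+|z|^2}\,d\rho\,d\rho .
\]
By Lemma \ref{basic}(iii), $\int|\nabla u|^2\le4M$. The set $\{|\nabla u|\le4\}$ therefore carries at least three quarters of the mass, and it contains a point $y$ with
\[
\int\frac{|\zeta(x)-\zeta(y)|^2}{5+|x-y|^2}\,d\rho(x)\le C\D_{F_1}.
\]
Translate $\rho$ so that $\zeta(y)$ becomes the origin. This changes neither the dissipations nor $A(\rho)$. Now $\zeta(y)=0$ and $|y|\le2$, so the last inequality gives
\begin{equation}\label{YD}
Y\le C\D_{F_1}.
\end{equation}
The bound on $A(\rho)$ follows from \eqref{YD} and Lemma \ref{stab}(b).

Since $k$ is nonincreasing and vanishes on $(1,\infty)$, we have $k\le2\sum_{n\ge0}k(2^{-n-1})F^{2^{-n}}$. By Lemma \ref{single} and \eqref{YD},
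\[
\D_k\le C\sum_{n\ge0}k(2^{-n-1})\,2^{-nd}\,Y\le C\|k\|\,\D_{F_1}.\qedhere
\]
\end{proof}

\section{Long time behavior}\label{sec4}

\subsection{Convergence of the density}

We first show that decay of the asymmetry on average is enough for convergence.

\begin{lemma}\label{conv}
Suppose that $|W'(r)|/r$ is bounded on $[1,\infty)$. Let $\rho$ be a weak solution with $\sup_tM_2[\rho(t)]<\infty$ and $\lim_{t\to\infty}\int_t^{t+1}A(\rho(s))^2ds=0$. Then $\rho(t)\to\chi_{B_0}$ in $L^1(\Rd)$.
\end{lemma}

\begin{proof}
The norm $\|\rho\,\nabla W*\rho\|_{L^2}$ is bounded uniformly in time. Lemma \ref{orth} with $\varphi=p$ gives $\|\nabla p\|_{L^2}\le\|\rho\,\nabla W*\rho\|_{L^2}$. So $t\mapsto\rho(t)$ is uniformly Lipschitz with values in $H^{-1}(\Rd)$.

Let $t_n\to\infty$. By hypothesis, there are times $s_n$ with $s_n-t_n\to0$, and points $x_n$, such that
\[
\|\rho(s_n)-\chi_{B_R(x_n)}\|_{L^1}\to0 .
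\]
The bound on $M_2$ keeps the $x_n$ bounded. By the Cauchy-Schwarz inequality, it also gives $\int x\,(\rho(s_n)-\chi_{B_R(x_n)})\to0$. Since the center of mass is conserved, $x_n$ tends to the center of $B_0$. It follows that $\rho(t_n)\to\chi_{B_0}$ in $H^{-1}$, and hence weakly in $L^2$. Finally,
\[
\|\rho(t_n)-\chi_{B_0}\|_{L^1}=2\int_{B_0}(1-\rho(t_n))\to0.\qedhere
\]
\end{proof}

\subsection{Repulsive-attractive kernels}

\begin{proof}[Proof of Theorem \ref{thm2}]
(a) By \ref{W3}, there are $\eta>0$ and $r_0\ge1$ with $W'(r)\ge2\eta/r$ for $r\ge r_0$. By \ref{W2} and the continuity of $W'$, there is a nonincreasing $k\ge0$, vanishing on $(r_0,\infty)$, such that $\|k\|<\infty$ and $W'\ge2\eta-k$ on $(0,r_0]$. If $R\ge r_0$, then $F_R(r)\le\min\{1,1/r\}$. Hence
\[
W'\ge2\eta F_R-k\qquad\text{on }(0,\infty).
\]
Suppose that the mass is so large that
\begin{equation}\label{threshold}
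R\ge r_0\qquad\text{and}\qquad\eta R^{d-1}\ge C_*\|k\| .
\end{equation}
Then Theorem \ref{thm1} and Proposition \ref{compare} give
\[
-\frac{d}{dt}M_2[\rho]=\D_{W'}\ge2\eta\,\D_{F_R}-\D_k\ge\eta\,\D_{F_R}\ge\frac{\eta}{C_*}A(\rho)^2 .
\]
For a stationary state the left side vanishes. So $A(\rho)=0$, and $\rho$ is the characteristic function of a ball.

(b) By (a), the second moment is bounded and $\int_0^\infty A(\rho(t))^2dt<\infty$. Apply Lemma \ref{conv}.

(c) Now choose $\eta$, $r_0$, and $k$ as before, but so that $W'(r)\ge2\eta r-k(r)$ for all $r>0$. Write $\D_{\rm id}$ for the dissipation of the force $F(r)=r$. Since $F_R(r)\le r/R^2$, Proposition \ref{compare} gives $\D_k\le C_*R^{-1-d}\|k\|\,\D_{\rm id}$. After increasing $M_0$, we therefore have $\D_{W'}\ge\eta\,\D_{\rm id}$.

Place the origin at the center of mass. This does not change $M_2[\rho(t)]-M_2[\chi_{B_0}]$, and it makes $B_0=B_R$. By Lemma \ref{basic}(i) and (iii),
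\[
\D_{\rm id}=\iint|S|^2d\rho\,d\rho=2M\int|\zeta|^2d\rho\ge2M\big(M_2[\rho]-M_2[\chi_{B_0}]\big).
\]
Theorem \ref{thm1} and Gronwall's inequality yield
\[
M_2[\rho(t)]-M_2[\chi_{B_0}]\le e^{-2\eta Mt}\big(M_2[\rho(0)]-M_2[\chi_{B_0}]\big).
\]
When $R=1$, the quantity $I$ in \eqref{bathtub} is at most $M_2[\rho]-M_2[\chi_{B_1}]$. Rescaling \eqref{bathtub} thus gives
\[
\|\rho-\chi_{B_0}\|_{L^1}^2\le CR^{d-2}\big(M_2[\rho]-M_2[\chi_{B_0}]\big),
\]
which completes the proof.
\end{proof}

\begin{remark}\label{critical}
Let $\rho\in\K_M$ be a compactly supported critical point of the energy in the sense of \cite{BCT,FL2}. This means that, for some $\mu\in\R$, the potential $\Phi=W*\rho$ satisfies $\Phi\le\mu$ a.e. on $\{\rho>0\}$ and $\Phi\ge\mu$ a.e. on $\{\rho<1\}$. Then $p=(\mu-\Phi)_+$ belongs to $H_\rho$, and $\nabla p=-\rho\nabla\Phi$. So $\rho$ is a stationary state. By Theorem \ref{thm2}(a), it is the characteristic function of a ball if $M\ge M_0$.
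\end{remark}

\subsection{Attractive kernels}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm1}, $M_2$ is nonincreasing and $\int_0^\infty\D_{W'}\,dt<\infty$. Since $W'$ is continuous and positive, for each small $\e>0$ there is $C_\e$ with
\[
F_R\le C_\e W'+\e R^{-2}\chi_{(0,\e]}+\e\,\chi_{(1/\e,\infty)} .
\]
For small $\e$, Proposition \ref{compare} bounds the dissipation of the second term by $\frac12\D_{F_R}$. By Proposition \ref{identity} and Lemma \ref{basic}(iii), the dissipation of the third term is at most $\e\iint|S|\,d\rho\,d\rho\le C'\e$, where $C'$ depends only on $M$ and $M_2[\rho(0)]$. Hence
\[
A(\rho)^2\le C_*\D_{F_R}\le2C_*\big(C_\e\D_{W'}+C'\e\big).
\]
Integrate over $[t,t+1]$, let $t\to\infty$, and then let $\e\to0$. Lemma \ref{conv} gives the result.
\end{proof}

\section{Appendix}

\subsection{Existence of weak solutions}

For the power laws treated in \cite{CT}, the gradient flow and its pressure are constructed there. The following penalization argument also covers more singular repulsion.

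\begin{proposition}
Assume \ref{W1}, and that $|W'(r)|/r$ is bounded on $[1,\infty)$. Then \ref{P} has a weak solution for every initial density $\rho_0\in\K_M$.
\end{proposition}

\begin{proof}
Constants here may depend on $W$, $\rho_0$, and a final time $T$. Choose smooth compactly supported vector fields $J_\e\to\nabla W$ in $L^1_{\rm loc}$, with $|J_\e(z)|\le C|z|$ for $|z|\ge1$. Let $\sigma(s)=\min\{s_+,1\}$, and consider
\[
\partial_t\rho_\e=\Delta(\e\rho_\e+p_\e)+\nabla\cdot\big(\sigma(\rho_\e)\,J_\e*\sigma(\rho_\e)\big),\qquad p_\e=\frac{(\rho_\e-1)_+}{\e},\qquad\rho_\e(0)=\rho_0 .
\]
This equation is uniformly parabolic, with Lipschitz nonlinearities and a bounded smooth drift. By standard theory, it has a nonnegative solution in $C([0,T];L^2)\cap L^2(0,T;H^1)$ with mass $M$ and finite second moment.

Testing with $p_\e$ and with $|x|^2$ gives
\begin{align*}
\frac{d}{dt}\int\e p_\e^2+\int|\nabla p_\e|^2&\le\int\sigma(\rho_\e)\,|J_\e*\sigma(\rho_\e)|^2\le C(1+M_2[\rho_\e]),\\
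\frac{d}{dt}M_2[\rho_\e]&\le2d\int p_\e+C(1+M_2[\rho_\e]).
\end{align*}
Since $|\{p_\e>0\}|\le M$, both $\|p_\e\|_{L^1}$ and $\|p_\e\|_{L^2}$ are at most $C\|\nabla p_\e\|_{L^2}$. Adding the two inequalities and applying Gronwall's lemma, we obtain
\[
\sup_{t\le T}M_2[\rho_\e]+\|p_\e\|_{L^2(0,T;H^1)}\le C,\qquad\sup_{t\le T}\|\rho_\e-\sigma(\rho_\e)\|_{L^2}\le C\sqrt\e .
\]

Thus $\rho_\e$ is bounded in $L^\infty(0,T;L^2)$, and $\partial_t\rho_\e$ is bounded in $L^2(0,T;H^{-2})$. Along a subsequence, $\rho_\e\to\rho$ in $C([0,T];H^{-1}_{\rm loc})$, and $p_\e\rightharpoonup p$ in $L^2(0,T;H^1)$. The limit satisfies $\rho(t)\in\K_M$ for all $t$. These two convergences allow passage to the limit in $p_\e(1-\rho_\e)=-\e p_\e^2$, which gives $p(1-\rho)=0$.

Finally, $\sigma(\rho_\e(t))\to\rho(t)$ weakly-$*$ in $L^\infty$, with bounded second moments. Therefore $J_\e*\sigma(\rho_\e)\to\nabla W*\rho$ pointwise and locally boundedly, and we may pass to the limit in the equation. A diagonal argument in $T$ concludes the proof.
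\end{proof}

\begin{thebibliography}{99}

\bibitem{BCT}
Burchard, A., Choksi, R., Topaloglu, I.: Nonlocal shape optimization via interactions of attractive and repulsive potentials.
Indiana Univ. Math. J. \textbf{67}, 375--395 (2018)

\bibitem{CHVY}
Carrillo, J.A., Hittmeir, S., Volzone, B., Yao, Y.: Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics.
Invent. Math. \textbf{218}, 889--977 (2019)

\bibitem{Christ}
Christ, M.: A sharpened Riesz-Sobolev inequality.
Preprint, arXiv:1706.02007

\bibitem{CKY}
Craig, K., Kim, I., Yao, Y.: Congested aggregation via Newtonian interaction.
Arch. Ration. Mech. Anal. \textbf{227}, 1--67 (2018)

\bibitem{CT}
Craig, K., Topaloglu, I.: Aggregation-diffusion to constrained interaction: minimizers \& gradient flows in the slow diffusion limit.
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{37}, 239--279 (2020)

\bibitem{DM}
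Di Marino, S., M\'esz\'aros, A.R.: Uniqueness issues for evolution equations with density constraints.
Math. Models Methods Appl. Sci. \textbf{26}, 1761--1783 (2016)

\bibitem{FL1}
Frank, R.L., Lieb, E.H.: A ``liquid-solid'' phase transition in a simple model for swarming, based on the ``no flat-spots'' theorem for subharmonic functions.
Indiana Univ. Math. J. \textbf{67}, 1547--1569 (2018)

\bibitem{FL2}
Frank, R.L., Lieb, E.H.: Proof of spherical flocking based on quantitative rearrangement inequalities.
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{22}, 1241--1263 (2021)

\bibitem{GPSY}
G\'omez-Serrano, J., Park, J., Shi, J., Yao, Y.: Symmetry in stationary and uniformly rotating solutions of active scalar equations.
Duke Math. J. \textbf{170}, 2957--3038 (2021)

\bibitem{LL}
Lieb, E.H., Loss, M.: Analysis, second edn.
American Mathematical Society, Providence, RI (2001)

\bibitem{Lopes}
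Lopes, O.: Uniqueness and radial symmetry of minimizers for a nonlocal variational problem.
Commun. Pure Appl. Anal. \textbf{18} (2019)

\bibitem{MRS}
Maury, B., Roudneff-Chupin, A., Santambrogio, F.: A macroscopic crowd motion model of gradient flow type.
Math. Models Methods Appl. Sci. \textbf{20}, 1787--1821 (2010)

\bibitem{Talenti}
Talenti, G.: Elliptic equations and rearrangements.
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3}, 697--718 (1976)

\bibitem{WZ}
Wang, G., Zhang, M.: An $L^2$ Ahlfors--Beurling inequality in every dimension.
Preprint, arXiv:2610.37886 (2026)

\end{thebibliography}

\end{document}
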